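\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\om}{\omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Excited random walk with two balanced directions]{Transience of excited random walk with two balanced directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
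We consider excited random walk on $\Z^d$, $d\ge3$, in a stationary and uniformly elliptic cookie environment, and assume only that the drifts of the cookies lie in a subspace of codimension two. The cookies may have any signs and any strength, there may be infinitely many at each site, and different sites need not be independent. We prove that the walk is transient, and that the expected number of visits to a site is bounded in terms of the dimension and the ellipticity constant. In particular, on $\Z^3$ no periodic sequence of cookies pushing back and forth along a line can make the walk recurrent. The theorem applies also to random walk in random environment. It becomes false, in every dimension, if codimension two is replaced by codimension one.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

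Excited random walk (ERW) goes back to Benjamini and Wilson~\cite{BW}. Every site of $\Z^d$ carries a stack of cookies, a cookie being a probability distribution on the set $\cE=\{\pm e_1,\dots,\pm e_d\}$. On her $i^{\rm th}$ visit to a site the walker steps according to the $i^{\rm th}$ cookie there. On $\Z$, recurrence is well understood even for cookies of both signs. Kosygina and Zerner~\cite{KZ08} settled the case of boundedly many cookies. Kozma, Orenshtein and Shinkar~\cite{KOS} found an explicit criterion for periodic stacks, which depends on the order of the cookies, and Kosygina and Peterson~\cite{KP} extended it to Markovian stacks. These works all pass through the Markov chain of edge crossings of Kesten, Kozlov and Spitzer~\cite{KKS}. No such chain exists for $d\ge2$, and there much less is known about cookies of both signs; see the survey~\cite{KZ13}.

This paper is about $d\ge3$. At no extra cost we let the cookie at a site depend on the directions of the earlier departures from that site, and not just on their number. So an \emph{environment} $\om$ assigns a probability vector $\om(x,w)$ on $\cE$ to every $x\in\Z^d$ and every finite word $w$ with letters in $\cE$. The walk $X=(X_n)_{n\ge0}$ started at $z$ has the law $\Pr_{z,\om}$ given by $X_0=z$ and
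\[
\Pr_{z,\om}[X_{n+1}=X_n+e\mid X_0,\dots,X_n]=\om(X_n,w_n)(e),
\]
where $w_n$ lists, in order, the steps taken from the site $X_n$ before time $n$. The usual ERW is the case where $\om(x,w)$ depends on $w$ only through its length $|w|$. Random walk in random environment (RWRE) is the case where it does not depend on $w$. When $\om$ is random we write $\Pr_z$ and $\E_z$ for the law and the expectation averaged over $\om$.

\begin{definition}
The \emph{drift} of a cookie $p$ is the vector $\sum_{e\in\cE}p(e)e$.
\begin{itemize}
\item An environment is \emph{$\kappa$-elliptic} if $\om(x,w)(e)\ge\kappa$ for all $x,w,e$.
\item It has \emph{drifts in} a linear subspace $V\subset\R^d$ if the drift of every cookie $\om(x,w)$ belongs to $V$. We then say that the directions orthogonal to $V$ are \emph{balanced}.
\item It is \emph{identically piled} if $\om(x,w)=p_{|w|+1}$ for a fixed sequence of cookies $(p_i)_{i\ge1}$, and \emph{periodic} if in addition this sequence is periodic.
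\item A random environment is \emph{stationary} if its law is invariant under the translations of $\Z^d$.
\end{itemize}
\end{definition}

\subsection{Our results}

We show that two balanced directions force transience, whatever the cookies do in the remaining ones.

\begin{thm}[Transience with two balanced directions]\label{thm:main}
Let $d\ge3$ and $\kappa>0$, and let $V\subset\R^d$ be a linear subspace of dimension at most $d-2$. Let $\om$ be a stationary environment which is a.s.\ $\kappa$-elliptic with drifts in $V$. Then for every $y\in\Z^d$,
\[
\E_0\big[\#\{n\ge0:X_n=y\}\big]\le C,
\]
where $C<\infty$ depends only on $d$ and $\kappa$. In particular, $|X_n|\to\infty$ $\Pr_0$-a.s.
\end{thm}

On $\Z^3$ the hypothesis says that all drifts are parallel to one line. This covers the model of Benjamini and Wilson with any periodic sequence of cookies from $(0,1)$, so the recurrent phase found in~\cite{KOS} for $d=1$ disappears when $d=3$. The number two is optimal: in every dimension there is a stationary, uniformly elliptic environment with one balanced direction in which the walk is recurrent (Proposition~\ref{prop:sharp}).

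Let us compare Theorem~\ref{thm:main} with earlier work. Zerner~\cite{Zer} proved transience in $d\ge2$ for i.i.d.\ stacks in which no cookie pushes against a given direction and some push along it; see also~\cite{MPRV}. For competing drifts there are results in high dimension, such as~\cite{Holmes}. They take advantage of many coordinates that perform a simple random walk, as does~\cite{BSZ} for RWRE. When there is no drift at all, transience of stationary uniformly elliptic RWRE in $d\ge3$ is known, see \cite[\S3.3]{Zei} and~\cite{GZ}. Closest in spirit are the three-dimensional balanced walks of Benjamini, Kozma and Schapira~\cite{BKS}, proved to be transient by Peres, Schapira and Sousi~\cite{PSS} and by Peres and Qin~\cite{PQ}; see also Qin~\cite{Qin}. In \cite{PSS,PQ} two coordinates form a time-changed planar simple random walk, and the proof shows that the third coordinate, which is a martingale, does not concentrate. Those walks are not uniformly elliptic, so our theorem does not contain these results. On the other hand, our third coordinate may have an arbitrary drift, and our plane is only a martingale. We know of no earlier general transience theorem in this setting, either for ERW or for RWRE.

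One might hope for a proof that looks only at the balanced directions. But a planar martingale is typically recurrent, and even three balanced directions do not suffice on their own: Peres, Popov and Sousi~\cite{PPS} constructed a recurrent, uniformly elliptic martingale on $\Z^3$. Stationarity must therefore be used. One might next hope to show that the third coordinate spreads over a power of $n$. This is false, since it can be Sinai's walk, which stays within distance of order $\log^2n$.

Our proof has two parts. The first replaces the chain of Kesten, Kozlov and Spitzer. Using Wilson's cycle popping~\cite{Wil}, we bound the expected local time of ERW by an average of Green functions of ordinary Markov chains, obtained by freezing one cookie at each site. We know next to nothing about which cookies get frozen. So the second part has to be an estimate that holds for \emph{every} such chain. A bound at a given site is impossible, but a bound on average is true.

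\begin{thm}[Average bound for Green functions]\label{thm:green}
Let $d$, $\kappa$ and $V$ be as in Theorem~\ref{thm:main}. For each $x\in\Z^d$ let $p(x,\cdot)$ be a probability vector on $\cE$ with all entries at least $\kappa$ and with drift in $V$. For a finite set $\Lambda\subset\Z^d$ let $G_\Lambda(x,y)$ be the expected number of visits to $y$, before leaving $\Lambda$, of the Markov chain with step laws $p$ started at $x$. Then
\[
\sum_{x\in\Lambda}G_\Lambda(x,x)\le C|\Lambda|,
\]
where $C<\infty$ depends only on $d$ and $\kappa$.
\end{thm}

Here is a heuristic explanation of Theorem~\ref{thm:green}. Suppose that the chain lives on $\Z\times\Z^2$, that the last two coordinates are a simple random walk, and that the first moves in a potential of bounded slope. By time $t$ the first coordinate has mixed in a valley of depth $\log t$. The return probability, averaged over the starting point, is then about $\nu(\log t)/t$, where $\nu(L)$ is the number of valleys of depth $L$ per unit length. Such a valley has width at least of order $L$, so $\nu(L)\le C/L$. This just fails to make $\sum_t\nu(\log t)/t$ finite. However, valleys of different depths compete for the same slope, and $\int\nu(L)\,dL$ is bounded by the total variation of the potential per unit length.

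For a general chain there is no potential, and we proceed as follows.
\begin{enumerate}
\item Cut $\Lambda$ along lines nearly parallel to $V$ into cells on which a Poincar\'e inequality holds.
\item Bound the number of cells, at all scales at once, by computing a determinant.
\item Show that the two balanced directions spread the chain over many cells.
\item Combine these facts in an estimate for the trace of a power of the resolvent.
\end{enumerate}
Step (2) uses the idea behind the Thouless formula and the log-H\"older continuity of the density of states~\cite{Th,CS}. Step (3) is a discrete form of the Aleksandrov--Krylov estimate~\cite{Kry}; related estimates for balanced walks appear in~\cite{Law,KT}. Splitting a function into its local averages and a remainder controlled by the energy is in the tradition of Nash~\cite{Nash}.

\begin{rem}
We do not settle the case of i.i.d.\ environments whose drifts span more than $d-2$ dimensions. That case contains the long-standing question of whether every uniformly elliptic i.i.d.\ RWRE in $d\ge3$ is transient. By Proposition~\ref{prop:sharp}, any solution has to use more than stationarity.
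\end{rem}

\subsection{Structure of the paper}
In \S\ref{sec:freeze} we compare ERW with frozen Markov chains and deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:green}. The latter is proved in \S\ref{sec:green}. In \S\ref{sec:appl} we apply the main theorem to periodic cookies and to RWRE, and show that it is sharp. Open problems are listed in \S\ref{sec:open}. The estimate for planar martingales used in step (3) is proved in the appendix.

\subsection{Basic notations}
By enlarging $V$ we may, and will, assume that $\dim V=d-2$. Thus $V\ne\{0\}$, and this is the only place where $d\ge3$ is needed. We write $\phi$ for the orthogonal projection of $\R^d$ onto the plane $V^\perp$, and $|\cdot|$ for the Euclidean norm or the cardinality. For a matrix $M$ indexed by $\Lambda$ and for $S\subset\Lambda$, we write $M_S$ for the principal submatrix on $S$, and $M(x,S)=\sum_{y\in S}M(x,y)$. A matrix is \emph{substochastic} if it is nonnegative with row sums at most one. The letter $C$ denotes constants that depend only on $d$ and $\kappa$ and may change from line to line.

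%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Associating ERW with a family of Markov chains}\label{sec:freeze}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a deterministic $\kappa$-elliptic environment $\om$ and a finite set $\Lambda\subset\Z^d$. Let $L_\Lambda(x)$ be the number of visits of the walk to $x$, time $0$ included, before it first leaves $\Lambda$.

\begin{definition}
A \emph{history} is a family $\sigma=(\sigma_x)_{x\in\Lambda}$ of finite words with letters in $\cE$. We think of a letter $e$ of $\sigma_x$ as an arrow from $x$ to $x+e$, and set $|\sigma_y|=0$ for $y\notin\Lambda$. The history is \emph{closed} if for every $y\in\Z^d$ exactly $|\sigma_y|$ of its arrows point to $y$. The \emph{frozen chain} of $\sigma$ has the transition matrix
\[
P_\sigma(x,y)=\om(x,\sigma_x)(y-x),\qquad x,y\in\Lambda,
\]
which is understood to be $0$ when $y-x\notin\cE$. Its Green function is $G_\sigma=(I-P_\sigma)^{-1}$.
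\end{definition}

By ellipticity the frozen chain leaves $\Lambda$ a.s., so the inverse exists.

\begin{prop}\label{prop:freeze}
There are weights $\pi(\sigma)\ge0$ on closed histories, with $\sum_\sigma\pi(\sigma)\le1$, such that for all $z,x\in\Lambda$,
\[
\E_{z,\om}[L_\Lambda(x)]\le\sum_\sigma\pi(\sigma)\,G_\sigma(x,x).
\]
\end{prop}

The point is that $\pi$ does not depend on $x$ or $z$. With this the main theorem follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main} given Proposition~\ref{prop:freeze} and Theorem~\ref{thm:green}]
Let $\om$ be $\kappa$-elliptic with drifts in $V$. Every frozen chain, extended by simple random walk steps outside $\Lambda$, satisfies the assumptions of Theorem~\ref{thm:green}. Hence
\begin{equation}\label{eq:average}
\sum_{x\in\Lambda}\max_{z\in\Lambda}\E_{z,\om}[L_\Lambda(x)]
\le\sum_\sigma\pi(\sigma)\sum_{x\in\Lambda}G_\sigma(x,x)\le C|\Lambda|.
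\end{equation}
Now let $\om$ be stationary, fix $y\in\Z^d$ and $n\in\N$, and set $a_n=\E_0[\#\{t\le n:X_t=y\}]$. Let $\Lambda$ be a cube, and let $\Lambda'$ be the set of its points at distance more than $n+|y|$ from its complement. If $x\in\Lambda'$, the walk started at $x-y$ stays in $\Lambda$ for $n$ steps, so stationarity gives $a_n\le\E_{x-y}[L_\Lambda(x)]$. Averaging \eqref{eq:average} over $\om$ we get $|\Lambda'|a_n\le C|\Lambda|$. Let the side of the cube tend to infinity, and then let $n\to\infty$.
\end{proof}

We turn to Proposition~\ref{prop:freeze}. The argument adapts Wilson's cycle popping~\cite{Wil} to stacks whose entries are not identically distributed, and we give it in full.

For each $x\in\Lambda$, independently, sample an infinite word $\xi_x$ in which a prefix $w$ is followed by the letter $e$ with probability $\om(x,w)(e)$. If the walker uses the $i^{\rm th}$ letter of $\xi_x$ for her $i^{\rm th}$ departure from $x$, she performs ERW until she leaves $\Lambda$. Write $\sigma\prec\xi$ if $\sigma_x$ is a prefix of $\xi_x$ for every $x\in\Lambda$. In that case we call the letter following $\sigma_x$ in $\xi_x$ the \emph{top arrow} of $\sigma$ at $x$. For $S\subset\Lambda$ define the event
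\[
A_\sigma(S)=\{\sigma\prec\xi,\text{ and the top arrows of $\sigma$ form no directed cycle inside }S\}.
\]

\begin{claim}\label{cl:det}
For every history $\sigma$ and every $x\in\Lambda$,
\[
\Pr[A_\sigma(\Lambda\setminus\{x\})]=\Pr[A_\sigma(\Lambda)]\,G_\sigma(x,x).
\]
\end{claim}

\begin{claim}\label{cl:unique}
The events $A_\sigma(\Lambda)$, as $\sigma$ ranges over the closed histories, are disjoint.
\end{claim}

\begin{claim}\label{cl:exists}
Let $z,x\in\Lambda$ and $k\ge0$. Almost surely on the event that the walk started at $z$ has $L_\Lambda(x)>k$, the event $A_\sigma(\Lambda\setminus\{x\})$ occurs for some closed history $\sigma$ with $|\sigma_x|=k$.
\end{claim}

\begin{proof}[Proof of Proposition~\ref{prop:freeze} given the claims]
Put $\pi(\sigma)=\Pr[A_\sigma(\Lambda)]$. By Claim~\ref{cl:unique} these weights sum to at most one. By Claims~\ref{cl:exists} and~\ref{cl:det},
\[
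\Pr_{z,\om}[L_\Lambda(x)>k]\le\sum_{\sigma\text{ closed},\ |\sigma_x|=k}\pi(\sigma)\,G_\sigma(x,x).
\]
Sum over $k\ge0$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:det}]
Given $\sigma\prec\xi$, the top arrows are independent, with laws $\om(y,\sigma_y)$. There is one top arrow at each site, so distinct cycles formed by them share no site. By inclusion--exclusion, the conditional probability that there is no cycle inside $S$ equals
\[
\sum_\Gamma(-1)^{|\Gamma|}\prod_{\gamma\in\Gamma}\ \prod_{(y,y')\in\gamma}P_\sigma(y,y'),
\]
where $\Gamma$ runs over the families of vertex-disjoint directed cycles in $S$. This is the cycle expansion of $\det(I-P_\sigma)_S$. The claim follows because, by Cramer's rule, $G_\sigma(x,x)=\det(I-P_\sigma)_{\Lambda\setminus\{x\}}/\det(I-P_\sigma)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:unique}]
Suppose that $A_\sigma(\Lambda)$ and $A_{\sigma'}(\Lambda)$ both occur, with $\sigma$ and $\sigma'$ closed. Let $\rho_y$ be the shorter of the words $\sigma_y$ and $\sigma'_y$. The arrows of $\rho$ belong to both $\sigma$ and $\sigma'$, so at most $\min(|\sigma_y|,|\sigma'_y|)=|\rho_y|$ of them point to a given $y\in\Z^d$. Summing over $y$ shows that equality holds everywhere, that is, $\rho$ is closed.

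It follows that, among the arrows of $\sigma'$ that are not in $\rho$, as many enter each site as leave it. They leave only from the set $D=\{y:|\sigma'_y|>|\sigma_y|\}$, so they all point into $D$. They include the top arrows of $\sigma$ at all sites of $D$. If $D$ were not empty, these top arrows would contain a cycle. So $D$ is empty, and by symmetry $\sigma=\sigma'$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:exists}]
First, a.s.\ only finitely many closed histories satisfy $\sigma\prec\xi$. Indeed, a.s.\ every $\xi_y$ contains the letter $e_1$ infinitely often. In a closed history $\sigma_y$ contains this letter at most $|\sigma_{y+e_1}|$ times. Since $|\sigma_y|=0$ outside $\Lambda$, induction along the lines in direction $e_1$ bounds all the lengths $|\sigma_y|$ in terms of $\xi$.

Next, stop the walk at the time of its $(k+1)^{\rm st}$ visit to $x$, and consider the history of the arrows used so far. It has $k$ letters at $x$. If $z=x$ it is closed. If $z\ne x$, start at $z$ and repeatedly follow the last arrow used at the current site. Each such arrow leads either to $x$ or to a site whose last arrow was used later. So we trace a simple path from $z$ to $x$. Deleting the arrows of this path leaves a closed history $\sigma\prec\xi$ with $|\sigma_x|=k$.

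Finally, among all closed histories $\sigma\prec\xi$ with $|\sigma_x|=k$, take one with the largest number of arrows. Its top arrows form no cycle inside $\Lambda\setminus\{x\}$, since such a cycle could be appended to it.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The average bound for Green functions}\label{sec:green}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem~\ref{thm:green}. Fix $p$ and $\Lambda$, let $P$ be the transition matrix restricted to $\Lambda$, and let $G=G_\Lambda=(I-P)^{-1}$. Functions on $\Lambda$ are extended by zero outside $\Lambda$.

The chain need not be reversible, and we work with the weights
\[
v(x)=\sum_{z\in\Lambda}G(z,x)\ge1,\qquad x\in\Lambda.
\]
They satisfy $vP=v-1\le v$. In particular
\begin{equation}\label{eq:harnack}
v(y)\ge\kappa\,v(x)\qquad\text{for neighbours }x,y\in\Lambda.
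\end{equation}
Below, $\ip{\cdot,\cdot}$ and $\|\cdot\|$ refer to $\ell^2(\Lambda,v)$, and so do operator norms. Expanding the square gives
\begin{align}
\ip{g,(I-P)g}
&=\frac12\sum_{x\in\Lambda}\sum_{e\in\cE}v(x)p(x,e)\big(g(x+e)-g(x)\big)^2\notag\\
&\qquad+\frac12\sum_{x\in\Lambda}(v-vP)(x)\,g(x)^2,\label{eq:energy}
\end{align}
and both sums are nonnegative. For $s>0$ define the resolvent
\[
R_s=s(sI+I-P)^{-1}=\sum_{n\ge0}s(1+s)^{-n-1}P^n .
\]
It is substochastic: it describes the killed chain at an independent geometric time with mean $1/s$.

The following proposition collects what we need.

\begin{prop}\label{prop:parts}
There is a nondecreasing function $N:(0,\infty)\to\{0,1,2,\dots\}$ with the following properties.
\begin{enumerate}
\item\label{it:count} $\displaystyle\int_0^2N(\lambda)\,\frac{d\lambda}{\lambda}\le|\Lambda|\log\frac4\kappa$.
\item\label{it:cells} For every $\lambda>0$ there is a family of at most $N(2\lambda)$ disjoint nonempty subsets of $\Lambda$, called cells, such that:
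\begin{enumerate}
\item for each cell $K$, the set $\phi(K)$ has diameter at most $2\sqrt d$;
\item if $\Pi g$ denotes the function equal on each cell to the $v$-weighted average of $g$ over that cell, and equal to $0$ off the cells, then for all $g$,
\[
\|g-\Pi g\|^2\le\frac{2}{\kappa\lambda}\ip{g,(I-P)g}.
\]
\end{enumerate}
\item\label{it:trace} For $0<s\le1$ we have $\tr R_s^6\le C\,s\,N(2\sqrt s)+C\,s^{5/4}|\Lambda|$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:green} given Proposition~\ref{prop:parts}]
Write $H=I-P$. The derivative of $R_s^5=s^5(sI+H)^{-5}$ with respect to $s$ is
\[
5s^4H(sI+H)^{-6}=5s^{-2}HR_s^6 .
\]
Also $R_s\to0$ as $s\to0$, and $R_s\to I$ as $s\to\infty$. Therefore
\[
G=H^{-1}=5\int_0^\infty R_s^6\,\frac{ds}{s^2}.
\]
Take the trace. For $s\ge1$ use $\tr R_s^6\le|\Lambda|$, and for $s\le1$ use item~(\ref{it:trace}). With the substitution $\lambda=2\sqrt s$ this gives
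\[
\tr G\le C|\Lambda|+C\int_0^1N(2\sqrt s)\,\frac{ds}s
= C|\Lambda|+2C\int_0^2N(\lambda)\,\frac{d\lambda}\lambda .
\]
Item~(\ref{it:count}) finishes the proof.
\end{proof}

The three items are proved in the next three subsections.

\subsection{Counting the slow modes}

We first partition $\Z^d$ into nearest-neighbour paths on which $\phi$ is almost constant. Pick $a\in V\setminus\{0\}$. After reflecting some coordinates we may assume that $a_i\ge0$ for all $i$. As $t$ runs through $\R$, the coordinates of $(\lfloor ta_1\rfloor,\dots,\lfloor ta_d\rfloor)$ increase by unit jumps. Performing simultaneous jumps one at a time, we get a doubly infinite path $\gamma$ with steps in $\{e_1,\dots,e_d\}$ that stays within distance $\sqrt d$ of $\R a$.

The sum of the coordinates takes each integer value exactly once on $\gamma$. So the translates $z+\gamma$, over $z\in\Z^d$ with $\sum_iz_i=0$, partition $\Z^d$. We call them \emph{lines}. Since $\phi(a)=0$, the image of a line under $\phi$ has diameter at most $2\sqrt d$. Write $x^+$ for the successor of $x$ on its line, and define
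\[
\cD(g)=\sum_{x\in\Lambda}v(x)\big(g(x^+)-g(x)\big)^2 .
\]
By \eqref{eq:energy} and ellipticity,
\begin{equation}\label{eq:lineenergy}
\cD(g)\le\frac2\kappa\ip{g,(I-P)g}.
\end{equation}
Let $\mu_1,\dots,\mu_{|\Lambda|}$ be the eigenvalues of the quadratic form $\cD$ on $\ell^2(\Lambda,v)$, and set
\[
N(\lambda)=\#\{i:\mu_i\le\lambda\}.
\]

\begin{lem}\label{lem:det}
We have $0<\mu_i\le4/\kappa$ for all $i$, and $\prod_i\mu_i=1$.
\end{lem}

\begin{proof}
In the orthonormal coordinates $h=\sqrt v\,g$ we have $\cD(g)=\sum_{x\in\Lambda}(Bh)(x)^2$, where
\[
(Bh)(x)=\sqrt{\frac{v(x)}{v(x^+)}}\,h(x^+)-h(x),
\]
and the first term is absent if $x^+\notin\Lambda$. So the $\mu_i$ are the eigenvalues of $B^{\mathsf T}B$. When the sites are ordered by the sum of their coordinates, $B$ is triangular with $-1$ on the diagonal. Hence $\det B^{\mathsf T}B=1$. By \eqref{eq:harnack} and the injectivity of $x\mapsto x^+$, the Euclidean operator norm of $B$ is at most $1+\kappa^{-1/2}\le2\kappa^{-1/2}$.
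\end{proof}

Item~(\ref{it:count}) of Proposition~\ref{prop:parts} follows, because $2\le4/\kappa$ and
\[
\int_0^{4/\kappa}N(\lambda)\,\frac{d\lambda}\lambda=\sum_i\log\frac{4}{\kappa\mu_i}=|\Lambda|\log\frac4\kappa .
\]

\subsection{Cutting the lines into cells}

Here we prove item~(\ref{it:cells}). Fix $\lambda>0$. The lines split $\Lambda$ into maximal segments. Take one, label its sites $1,\dots,m$ in order, and give the label $m+1$ to the successor of $m$, which lies outside $\Lambda$. Thus $g(m+1)=0$ for every $g$. For an interval $J=[a,b]\subset[1,m+1]$ write
\[
\cD_J(g)=\sum_{a\le i<b}v(i)\big(g(i+1)-g(i)\big)^2,
\qquad
\|g\|_J^2=\sum_{i\in J,\ i\le m}v(i)g(i)^2 .
\]
Let $g_J$ be the $v$-weighted average of $g$ over $J$ if $b\le m$, and let $g_J=0$ if $b=m+1$. Call $J$ \emph{good} if
\begin{equation}\label{eq:good}
\lambda\,\|g-g_J\|_J^2\le\cD_J(g)\qquad\text{for all }g.
\end{equation}
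Single points are good.

Put $a_1=1$. Given $a_j$, let $b_j\le m+1$ be the largest number for which $[a_j,b_j]$ is good. Stop if $b_j=m+1$, and otherwise put $a_{j+1}=b_j+1$. This partitions $[1,m+1]$ into $k+1$ good intervals, for some $k\ge0$. The last one contains $m+1$. We declare the other $k$ to be cells, and do the same in every segment.

Property (a) holds because each cell lies on a line. Summing \eqref{eq:good} over all the intervals of all the segments gives $\lambda\|g-\Pi g\|^2\le\cD(g)$. Together with \eqref{eq:lineenergy} this is property (b). It remains to count the cells.

\begin{claim}
If a segment contains $k$ cells, then there is a $k$-dimensional space of functions supported on it, all of which satisfy $\cD(g)\le2\lambda\|g\|^2$.
\end{claim}

\begin{proof}
For $j\le k$ the interval $J_j=[a_j,a_{j+1}]$ is not good, by the maximality of $b_j$. Let $\psi_j$ be a function that violates \eqref{eq:good} on $J_j$; it is not constant on $J_j$. Define $\chi_j$ on $[1,m+1]$ to be $\psi_j-\psi_j(a_{j+1})$ on $J_j$, the constant $\chi_j(a_j)$ to the left of $J_j$, and $0$ to the right of $J_j$. Extend it by zero off the segment. On $J_j$ the function $\chi_j$ is not constant while all the other $\chi_i$ are. So $\chi_1,\dots,\chi_k$ are linearly independent.

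Let $g$ be a linear combination of them. On $J_j$ we have $g=c+t\psi_j$ for some numbers $c$ and $t$, with $c=0$ if $m+1\in J_j$. In both cases $g-g_{J_j}$ equals $t(\psi_j-(\psi_j)_{J_j})$ on $J_j$, and so
\[
\cD_{J_j}(g)\le\lambda\|g-g_{J_j}\|_{J_j}^2\le\lambda\|g\|_{J_j}^2 .
\]
The function $g$ vanishes on $[a_{k+1},m+1]$, so $\cD(g)=\sum_{j\le k}\cD_{J_j}(g)$. Each site belongs to at most two of the intervals $J_j$, and the claim follows.
\end{proof}

Both $\cD$ and $\|\cdot\|^2$ split as sums over the segments. Hence $\cD(g)\le2\lambda\|g\|^2$ on a space whose dimension is the total number of cells. By the min--max principle this number is at most $N(2\lambda)$. This proves item~(\ref{it:cells}).

\subsection{Estimating the trace}

We now prove item~(\ref{it:trace}). Fix $0<s\le1$, write $R=R_s$, and take the cells of item~(\ref{it:cells}) with $\lambda=\sqrt s$. The operator $\Pi$ is an orthogonal projection in $\ell^2(\Lambda,v)$, and as a matrix it is substochastic. Let $Q=I-\Pi$. We need one bound involving $Q$ and one involving $\Pi$.

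\begin{lem}\label{lem:Q}
We have $\|R\|\le1$ and $\|QR\|\le(2/\kappa)^{1/2}s^{1/4}$.
\end{lem}

\begin{proof}
If $g=Rf$, then $sg+(I-P)g=sf$. Taking the inner product with $g$ gives
\[
s\|g\|^2+\ip{g,(I-P)g}\le s\|f\|\,\|g\| .
\]
Both terms on the left are nonnegative by \eqref{eq:energy}. So $\|g\|\le\|f\|$ and $\ip{g,(I-P)g}\le s\|f\|^2$. Property (b) now gives $\|Qg\|^2\le\frac{2s}{\kappa\sqrt s}\|f\|^2$.
\end{proof}

\begin{lem}\label{lem:Pi}
For any substochastic matrices $M_1$ and $M_2$ on $\Lambda$,
\[
0\le\tr\big(\Pi M_1R\,\Pi M_2R\big)\le C\,s\,N(2\sqrt s).
\]
\end{lem}

\begin{proof}
We first show that for every $z\in\Lambda$,
\begin{equation}\label{eq:spread}
\sum_{K}R(z,K)^2\le Cs,
\end{equation}
where the sum is over the cells. Let $Y$ be the chain on all of $\Z^d$ started at $z$, and let $\tau$ be an independent time with $\Pr[\tau=n]=s(1+s)^{-n-1}$ for $n\ge0$. Then $R(z,K)\le\Pr[Y_\tau\in K]$. Tile $V^\perp$ by squares $T$ of side $1/(2\sqrt d)$, and set $m_T=\Pr[\phi(Y_\tau)\in T]$. Proposition~\ref{prop:krylov} in the appendix states that $\sum_Tm_T^2\le Cs$. This is the only place where we use that the drifts lie in $V$.

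Assign each cell $K$ to a square that meets $\phi(K)$. The cells are disjoint and satisfy property (a). So the sum of $R(z,K)$ over the cells assigned to $T$ is at most the sum of $m_{T'}$ over the squares $T'$ within distance $2\sqrt d$ of $T$. There are at most $C$ such squares, and \eqref{eq:spread} follows by the Cauchy--Schwarz inequality.

Now for cells $K,K'$ and $i=1,2$ put
\[
b_i(K,K')=\sum_{x\in K}\frac{v(x)}{v(K)}\,(M_iR)(x,K'),
\qquad\text{where } v(K)=\sum_{x\in K}v(x).
\]
We have $\Pi(x,y)=v(y)/v(K)$ if $x$ and $y$ lie in the same cell $K$, and $\Pi(x,y)=0$ otherwise. Hence
\begin{align*}
\tr\big(\Pi M_1R\,\Pi M_2R\big)&=\sum_{K,K'}b_1(K,K')\,b_2(K',K)\\
&\le\frac12\sum_{K,K'}\big(b_1(K,K')^2+b_2(K,K')^2\big).
\end{align*}
For fixed $K$, the vector $b_i(K,\cdot)$ is a combination of the vectors $R(z,\cdot)$, $z\in\Lambda$, with nonnegative weights of total at most one. By \eqref{eq:spread} and convexity, $\sum_{K'}b_i(K,K')^2\le Cs$. Finally, there are at most $N(2\sqrt s)$ cells $K$.
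\end{proof}

To finish, write $R^6=((\Pi+Q)R)^6$ and expand it into $64$ terms of the form $F_1R\,F_2R\cdots F_6R$, with each $F_i\in\{\Pi,Q\}$.

Suppose that at most one $F_i$ equals $\Pi$. Then the term contains at least five factors $QR$, and the remaining factor has norm at most one. By Lemma~\ref{lem:Q} the term has norm at most $Cs^{5/4}$. So its trace is at most $C|\Lambda|s^{5/4}$ in absolute value.

Suppose that at least two of the $F_i$ equal $\Pi$. Substitute $I-\Pi$ for every $Q$. This writes the term as a signed sum of at most $16$ products $F_1'R\cdots F_6'R$, in which each $F_i'\in\{\Pi,I\}$ and at least two equal $\Pi$. Up to a cyclic rotation, which does not change the trace, such a product has the form $\Pi M_1R\,\Pi M_2R$. Here each $M_i$ is a possibly empty product of copies of $R$ and $\Pi$, and so is substochastic. By Lemma~\ref{lem:Pi} the trace of the term is at most $CsN(2\sqrt s)$ in absolute value.

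Adding the $64$ terms gives item~(\ref{it:trace}). This completes the proof of Proposition~\ref{prop:parts}, and with it the proofs of Theorems~\ref{thm:green} and~\ref{thm:main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}\label{sec:appl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Periodic and other identically piled cookies}

An identically piled environment is stationary, so Theorem~\ref{thm:main} applies as soon as the drifts span few enough dimensions. The basic example is the model of~\cite{BW} with a whole stack of cookies.

\begin{corollary}\label{cor:BW}
Let $d\ge3$ and $\varepsilon>0$, and let $q_1,q_2,\dots$ be any sequence in $[\varepsilon,1-\varepsilon]$. Suppose that on her $i^{\rm th}$ visit to a site the walker steps by $e_1$ with probability $q_i/d$, by $-e_1$ with probability $(1-q_i)/d$, and by each other vector of $\cE$ with probability $1/(2d)$. Then the walk is transient, and the expected number of visits to any site is bounded in terms of $d$ and $\varepsilon$.
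\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $V=\R e_1$ and $\kappa=\varepsilon/d$.
\end{proof}

For $d\ge4$ the transience in Corollary~\ref{cor:BW} is obvious, since the last $d-1$ coordinates form a lazy simple random walk. The new case is $d=3$. In the next corollary the cookies may point anywhere, and no coordinate need be a Markov chain.

\begin{corollary}
Let $d\ge3$. ERW in an identically piled environment whose cookies have positive entries is transient in each of the following cases.
\begin{enumerate}
\item All cookies but at most $d-2$ are uniform on $\cE$.
\item The environment is periodic with period $M\le d-2$.
\item The environment is periodic with period $M\le d-1$, and the drifts of the cookies in one period sum to zero.
\end{enumerate}
\end{corollary}

\begin{proof}
There are finitely many different cookies, so the environment is $\kappa$-elliptic for some $\kappa>0$. In each case the drifts span at most $d-2$ dimensions.
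\end{proof}

\subsection{Random environments and walks with local memory}

Taking $\om(x,w)$ to be independent of $w$ gives the following.

\begin{corollary}
A random walk in a stationary, uniformly elliptic environment on $\Z^d$, $d\ge3$, is transient if its local drift a.s.\ lies in a fixed subspace of codimension two. In that case the Green function $G(0,0)$ has finite mean.
\end{corollary}

For zero drift this reproves the transience of uniformly elliptic balanced RWRE \cite{Zei,GZ}. Theorem~\ref{thm:main} also covers independent Markovian cookie stacks as in~\cite{KP}, and the walks with local memory of~\cite{CGLL} started from any stationary configuration, whenever they are uniformly elliptic and have two balanced directions.

\subsection{One balanced direction is not enough}

The following example adds one simple random walk coordinate to a product of Sinai walks. The construction is not new in spirit; see Durrett~\cite{Dur} and Gantert, Kochler and P\`ene~\cite{GKP} for closely related recurrent walks.

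\begin{prop}\label{prop:sharp}
For every $d\ge2$ there is a stationary, ergodic, uniformly elliptic RWRE on $\Z^d$ which has drifts in $e_d^\perp$ and is a.s.\ recurrent.
\end{prop}

\begin{proof}
Let $U_1,\dots,U_{d-1}$ be independent two-sided simple random walk paths with $U_i(0)=0$, and set $U(x)=\sum_{i<d}U_i(x_i)$. Give the edge $\{x,y\}$ the conductance $\exp(-(U(x)+U(y))/2)$, and consider the associated reversible chain. Its step law at $x$ is a function of the increments of the $U_i$ next to $x_i$. So the environment is stationary, ergodic and uniformly elliptic. The steps $e_d$ and $-e_d$ are equally likely.

Let $A_L$ be the event that each $U_i$, in both directions from $0$, reaches height $L$ within $L^2$ steps without first going below $-L/(4d)$. By Donsker's theorem $\liminf_L\Pr[A_L]>0$. So with positive probability $A_L$ occurs for infinitely many integers $L$.

On $A_L$, let $B\subset\Z^{d-1}$ be the product of the open intervals between these hitting points. Let $n=\lceil e^{L/2}\rceil$, and define
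\[
f(x)=\mathbf 1_B(x_1,\dots,x_{d-1})\,\big(1-|x_d|/n\big)_+ .
\]
Then $f(0)=1$ and $f$ has finite support. There are $O(L^{2d}n)$ edges parallel to $e_d$ along which $f$ varies. Each has conductance at most $e^{L/4}$, and $f$ changes by $1/n$ across it. The other edges along which $f$ varies leave $B$. There are $O(L^{2d}n)$ of them, each with conductance $O(e^{-3L/4})$. Hence the Dirichlet energy of $f$ is $O(L^{2d}e^{-L/4})$.

By the Dirichlet principle, the chain is recurrent whenever $A_L$ occurs infinitely often. Recurrence is a translation invariant event, so by ergodicity it has probability one.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open problems}\label{sec:open}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{enumerate}
\item Is every uniformly elliptic ERW with periodic cookies on $\Z^d$, $d\ge3$, transient, with no condition on the drifts? Proposition~\ref{prop:freeze} needs no such condition. It would therefore be enough to bound the $\pi$-average of $|\Lambda|^{-1}\tr G_\sigma$ over large cubes $\Lambda$.
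\item In the setting of Corollary~\ref{cor:BW} with $d=3$, does the range grow linearly?
\item Find a version of Theorem~\ref{thm:main} without uniform ellipticity that also contains the results of \cite{PSS,PQ}.
\end{enumerate}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spreading of planar martingales}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove the estimate used in Lemma~\ref{lem:Pi}. The method, which is to test against a convex function with prescribed Monge--Amp\`ere measure, is classical~\cite{Kry,Law}. We include a proof because $\phi(\Z^d)$ need not be a lattice.

Identify $V^\perp$ with $\R^2$ and tile it by half-open squares $T$ of side $\delta=1/(2\sqrt d)$, with centres $c_T$.

\begin{prop}\label{prop:krylov}
Let $p$ be as in Theorem~\ref{thm:green}, and let $Y$ be the Markov chain on $\Z^d$ with step laws $p$, started at any point $z$. Let $s>0$, and let $\tau$ be independent of $Y$ with $\Pr[\tau=n]=s(1+s)^{-n-1}$ for $n\ge0$. Then the numbers $m_T=\Pr[\phi(Y_\tau)\in T]$ satisfy
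\[
\sum_Tm_T^2\le\frac{16\,d}{\kappa^2}\,s .
\]
\end{prop}

Fix a finite nonempty family $\mathcal T$ of squares with $m_T>0$, and put $\beta=(\sum_{T\in\mathcal T}m_T^2)^{1/2}$. It is enough to bound $\beta^2$. The test function comes from the next claim, a semi-discrete case of Brenier's theorem~\cite{Bre} that goes back to Aleksandrov.

\begin{claim}\label{cl:convex}
There is a convex $\beta$-Lipschitz function $u:\R^2\to\R$ such that, for every $T\in\mathcal T$, the set of subgradients of $u$ at $c_T$ has area at least $m_T^2$.
\end{claim}

\begin{proof}
Let $D$ be the closed disc of area $\beta^2$ centred at the origin. Its radius is less than $\beta$. For $h\in\R^{\mathcal T}$ put
\[
\psi_h(q)=\max_{T\in\mathcal T}(q\cdot c_T-h_T),
\qquad
\Psi(h)=\int_D\psi_h(q)\,dq+\sum_{T\in\mathcal T}m_T^2h_T .
\]
Adding a constant to $h$ does not change $\Psi$. On the set $\{\min_Th_T=0\}$ the integral is bounded below, so there $\Psi(h)\to\infty$ as $\max_Th_T\to\infty$. Hence $\Psi$ attains its minimum at some $h$.

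Let $D_T$ be the set of $q\in D$ at which the maximum defining $\psi_h(q)$ is attained by $T$. These sets overlap in area zero, so $\partial\Psi/\partial h_T=m_T^2-\operatorname{area}(D_T)$. At the minimum, therefore, $D_T$ has area $m_T^2$.

Define $u(x)=\max_{q\in D}(q\cdot x-\psi_h(q))$. It is convex and $\beta$-Lipschitz, and $u(c_T)\le h_T$. If $q\in D_T$, then for every $x$,
\[
u(x)\ge q\cdot(x-c_T)+h_T\ge q\cdot(x-c_T)+u(c_T).
\]
So every point of $D_T$ is a subgradient of $u$ at $c_T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:krylov}]
Let $F=u\circ\phi$ and $\Delta F(y)=\sum_{e\in\cE}p(y,e)F(y+e)-F(y)$. We first bound $\Delta F$ from below. Fix $y\in\Z^d$, write $x=\phi(y)$, let $q_0$ be a subgradient of $u$ at $x$, and set
\[
w(x')=u(x')-u(x)-q_0\cdot(x'-x).
\]
This function is convex and nonnegative. Since the drift lies in $V$ we have $\sum_ep(y,e)\phi(e)=0$, and so
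\[
\Delta F(y)=\sum_{e\in\cE}p(y,e)\,w\big(x+\phi(e)\big)\ge\kappa\max_{e\in\cE}w\big(x+\phi(e)\big)\ge0 .
\]
The convex hull of $\cE$ contains the ball of radius $1/\sqrt d=2\delta$ about the origin. Hence the convex hull of $\phi(\cE)$ contains the disc of that radius, and by convexity of $w$,
\[
\Delta F(y)\ge\kappa\,w(x')\qquad\text{whenever }|x'-x|\le2\delta .
\]

Suppose that $x\in T\in\mathcal T$. A disc of radius $m_T/2$ has area less than $m_T^2$. So by Claim~\ref{cl:convex} there is a subgradient $q$ of $u$ at $c_T$ with $|q-q_0|\ge m_T/2$. The point $x'=c_T+\delta(q-q_0)/|q-q_0|$ lies within $2\delta$ of $x$, and
\[
w(x')\ge w(c_T)+(q-q_0)\cdot(x'-c_T)\ge\delta\,m_T/2 .
\]
Thus $\Delta F(y)\ge\kappa\delta m_T/2$ whenever $\phi(y)\in T\in\mathcal T$, while $\Delta F\ge0$ everywhere. Taking expectations,
\begin{equation}\label{eq:lower}
\E[\Delta F(Y_\tau)]\ge\frac{\kappa\delta}2\,\beta^2 .
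\end{equation}

For an upper bound, note that $\Pr[\tau=n]=s\,\Pr[\tau>n]$. Therefore
\[
\E[\Delta F(Y_\tau)]=s\sum_{n\ge0}\Pr[\tau>n]\,\E[F(Y_{n+1})-F(Y_n)]=s\,\E[F(Y_\tau)-F(z)] .
\]
The process $\phi(Y_n)$ is a martingale with increments of length at most one, so $\E|\phi(Y_\tau)-\phi(z)|^2\le\E\tau=1/s$. As $u$ is $\beta$-Lipschitz, we get $\E[\Delta F(Y_\tau)]\le\beta\sqrt s$. Comparing with \eqref{eq:lower} gives $\beta\le2\sqrt s/(\kappa\delta)$, that is, $\beta^2\le16\,d\,s/\kappa^2$.
\end{proof}

\end{document}
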